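\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Repulsive Newtonian aggregation equation]
{Optimal asymptotics and convex patches\\
in the repulsive Newtonian aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate at which nonnegative, bounded, compactly supported
solutions of the repulsive Newtonian aggregation equation in $\R^d$ approach the
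uniform distribution on an expanding ball. It equals $t^{-2/(d+2)}$, both for the
$L^1$-distance and for the relative radius of the support. The rate
$t^{-1/2^{d-1}}$ of Bertozzi, Laurent and L\'eger was known to be optimal in the
plane, and the case $d\geqslant 3$ was left open.

We also describe the free boundary of convex patches, in every dimension and with
no smallness assumption. Such patches stay convex and obey a comparison principle.
If the initial boundary is of class $C^{2,\gamma}$, then all principal curvatures
of the rescaled boundary converge uniformly to one.
\end{abstract}

\subjclass[2020]{35B40; 35Q70; 35R35; 52A20}
\keywords{Aggregation equation, Newtonian potential, patches, convexity,
self-similar asymptotics, optimal rate}

\maketitle

\section{Introduction}

\subsection*{Main results of this work}
This paper concerns the large time behavior of a density
$\rho=\rho(x,t)\geqslant0$ which is transported by its own repulsive Newtonian
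field:
\begin{equation}\label{eq:main}
\rho_t+\dv(\rho v)=0,\qquad v=\nabla N*\rho,\qquad x\in\R^d,\quad t>0.
\end{equation}
Here $d\geqslant2$ and $N$ is the fundamental solution of the Laplacian, so that
\[
\nabla N(x)=\frac{x}{\sigma|x|^d},
\]
where $\sigma$ is the area of the unit sphere. If $B$ is the unit ball, then
\begin{equation}\label{eq:self}
\overline\rho(x,t)=\frac1{1+t}\,\one_B\Big(\frac{x}{(1+t)^{1/d}}\Big)
\end{equation}
solves \eqref{eq:main}. More generally, the solution starting from the
characteristic function of a set $K$ has the form $(1+t)^{-1}\one_{\Phi_tK}$ for
a moving set $\Phi_tK$. It is called a \emph{patch}.

Bertozzi, Laurent and L\'eger \cite{BLL} proved that, after a normalization, every
nonnegative, bounded, compactly supported solution satisfies
\begin{equation}\label{eq:BLL}
\|\rho(t)-\overline\rho(t)\|_1\leqslant Ct^{-1/2^{d-1}},
\end{equation}
and that this rate is sharp for $d=2$. Two questions remain after their work. What
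is the true rate for $d\geqslant3$? And does the \emph{boundary} of a patch become
round, which no estimate in $L^1$ can detect?

We answer the first question in Theorem \ref{thm:rate}. In every dimension,
\[
\|\rho(t)-\overline\rho(t)\|_1\leqslant Ct^{-2/(d+2)},
\]
the same rate holds for the relative radius of the support, and the exponent
cannot be increased. For $d=3$ it is $2/5$ in place of $1/4$. For large $d$ it is
of order $1/d$ instead of being exponentially small.

The answer to the second question is negative for general patches, and we show
that it is positive for convex ones. By Theorem \ref{thm:convex}, the evolution
$\Phi_t$ maps convex bodies to convex bodies and preserves inclusions between them,
although equation \eqref{eq:main} has no comparison principle in general. By
Theorem \ref{thm:boundary}, the rescaled bodies $(1+t)^{-1/d}\Phi_tK$ converge to
the ball in the Hausdorff metric at the optimal rate. If $\partial K$ is of class
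$C^{2,\gamma}$, their principal curvatures converge uniformly as well. This is a
counterpart, for the nonlocal flow $\Phi_t$, of the theorems of Gage and Hamilton
\cite{GH} and of Huisken \cite{Hu} on curvature flows. The flow $\Phi_t$ is not
parabolic, so the curvature has to be controlled without a smoothing effect.

\subsection*{Mean field model and aggregation patches}
In the plane, equation \eqref{eq:main} is the model of vortex densities in
superconductors proposed by E \cite{E} and by Chapman, Rubinstein and Schatzman
\cite{CRS}. Its Cauchy problem and gradient flow structure were studied in
\cite{LZ,AS,SV}. In self-similar variables it becomes a swarming model with
Newtonian repulsion and quadratic attraction, see \cite{FHK}. Convergence to
equilibrium under more general radial confinements is treated in \cite{ST}.

Patches were investigated analytically and numerically in \cite{BLL}. Bertozzi,
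Garnett, Laurent and Verdera \cite{BGLV} showed that a $C^{1,\gamma}$ boundary
keeps its regularity for all times, and Cantero, Mateu, Orobitg and Verdera
\cite{CMOV} extended this to a wide class of kernels. The bounds in these papers
grow with time, so they do not give the limiting shape. For the collapse of patches
in the opposite time direction we refer to \cite{BLL,HL,CO}. We are not aware of an
earlier result on the preservation of convexity by $\Phi_t$, or on the convergence
of curvatures. Preservation of convexity properties is known for the porous medium
equation \cite{DHL} and for the fractional mean curvature flow \cite{CNR}.

\subsection*{One-dimensional rarefaction waves and chord dilations}
On the line, the velocity in \eqref{eq:main} satisfies $v_x=\rho$ and
$v_t+vv_x=0$. A patch given by an interval is then a rarefaction wave of the
Burgers equation: the interval is dilated about its midpoint. In polar coordinates,
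the Newtonian field in $\R^d$ is the average, over all directions, of the
one-dimensional fields along lines. We may therefore obtain $\Phi_tK$ by dilating
the chords of $K$ in one direction after another. Each step preserves convexity and
inclusions. Up to a linear map, such a step is the continuous Steiner
symmetrization of P\'olya and Szeg\H o \cite{PS}.

The proof of the optimal rate is independent of this construction. It combines the
virial identity with a bound on the velocity at the farthest point of the support.
Tracking that point is the method of \cite{BLL}. We also expand the Newtonian
energy of a density close to $\one_B$ in spherical harmonics, as is done in the
study of quantitative rearrangement inequalities, see Frank and Lieb \cite{FL}.

\subsection*{Notation}
We write $B_r$ for the closed ball of radius $r$ centered at the origin, $B=B_1$,
and $\Sph=\partial B$. A \emph{convex body} is a compact convex set with nonempty
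interior. The norm of $L^p$ is $\|\cdot\|_p$ and the volume of $K$ is $|K|$.
Throughout,
\[
\lambda=\frac{2}{d+2}.
\]
The letters $C$ and $c$ stand for positive constants which do not depend on time
and may change between occurrences.

\section{Results and comments}

\subsection*{Statement of the problem}
We consider equation \eqref{eq:main} with a nonnegative, bounded, compactly
supported initial datum $\rho_0\not\equiv0$.

\begin{definition}\label{def:weak}
A function $\rho\geqslant0$ is a weak solution if it is bounded and has bounded
support on $\R^d\times[0,T]$ for each $T>0$, and
\[
\int\rho(t)\varphi\dd x=\int\rho_0\varphi\dd x
+\int_0^t\!\!\int\rho\,(\nabla N*\rho)\cdot\nabla\varphi\dd x\dd s
\]
for all $t\geqslant0$ and $\varphi\in C_c^\infty(\R^d)$.
\end{definition}

We use the following well-posedness result.

\begin{proposition}[{\cite{BLL}}]\label{prop:wp}
There is a unique weak solution. Its velocity is continuous and is log-Lipschitz
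in $x$. The flow $X_t$ of this velocity consists of homeomorphisms of $\R^d$, and
\[
\rho(X_t(x),t)=\frac{\rho_0(x)}{1+t\rho_0(x)},\qquad
\supp\rho(t)=X_t(\supp\rho_0).
\]
\end{proposition}

For a convex body $K$ and $\rho_0=\one_K$, we put $\Phi_tK=X_t(K)$. Equation
\eqref{eq:main} is invariant under translations and under the scalings
$\rho\mapsto a\rho(a'x,at)$ with $a,a'>0$. In the study of large times we may
therefore assume that
\begin{equation}\label{eq:norm}
0\leqslant\rho_0\leqslant1,\qquad\int\rho_0\dd x=|B|,\qquad\int x\rho_0\dd x=0.
\end{equation}

\subsection*{Asymptotic behavior of solutions}
Our first theorem needs no geometric assumption on the initial datum.

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $d\geqslant2$ and let the compactly supported function $\rho_0$ satisfy
\eqref{eq:norm}. Then, for all $t\geqslant0$,
\begin{equation}\label{eq:rate}
\|\rho(t)-\overline\rho(t)\|_1\leqslant C(1+t)^{-\lambda}
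\end{equation}
and
\begin{equation}\label{eq:supp}
0\leqslant\max_{x\in\supp\rho(t)}\frac{|x|}{(1+t)^{1/d}}-1
\leqslant C(1+t)^{-\lambda}.
\end{equation}
If $\rho_0$ is the characteristic function of an ellipsoid other than the ball,
then both quantities are bounded from below by $c(1+t)^{-\lambda}$.
\end{theorem}

\begin{remark}
For $d=2$ we have $\lambda=1/2$ and we recover \eqref{eq:BLL}. We keep this case
in the proof, since it is short and is needed in Theorem \ref{thm:boundary}.
\end{remark}

\subsection*{Convex patches}
The next theorem does not use the normalization \eqref{eq:norm}.

\begin{theorem}[Convexity and comparison]\label{thm:convex}
Let $K,L\subset\R^d$ be convex bodies. For every $t\geqslant0$,
\begin{itemize}
\item $\Phi_tK$ is a convex body;
\item if $K\subset L$, then $\Phi_tK\subset\Phi_tL$;
\item $\Phi_tK+\Phi_tL\subset\Phi_t(K+L)$, where $+$ is the Minkowski sum.
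\end{itemize}
\end{theorem}

\begin{theorem}[Convergence of the boundary]\label{thm:boundary}
Let $K\subset\R^d$ be a convex body with $|K|=|B|$ and barycenter at the origin.
For all sufficiently large $t$,
\begin{equation}\label{eq:haus}
B_{1-C(1+t)^{-\lambda}}\subset(1+t)^{-1/d}\,\Phi_tK\subset B_{1+C(1+t)^{-\lambda}}.
\end{equation}
If, moreover, $\partial K$ is of class $C^{2,\gamma}$ for some $\gamma\in(0,1)$,
then so is the boundary of $(1+t)^{-1/d}\Phi_tK$. Its principal curvatures satisfy
\begin{equation}\label{eq:curv}
|\kappa_i-1|\leqslant C(1+t)^{-1/(d+2)^2},\qquad i=1,\dots,d-1,
\end{equation}
at every boundary point and for all $t\geqslant0$.
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:haus} is optimal by Theorem \ref{thm:rate}. We do not
claim that the exponent in \eqref{eq:curv} is optimal.
\end{remark}

\subsection*{Comments on the initial conditions}
The body in Theorem \ref{thm:boundary} need not be strictly convex. By
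\eqref{eq:curv}, a $C^{2,\gamma}$ body with flat sides is uniformly convex after a
finite time.

Convexity cannot simply be omitted. If $K$ is a spherical shell, then the field
vanishes in the cavity and the inner sphere does not move. After rescaling, this
sphere shrinks to a point and its curvature is unbounded. Next, let $K$ be a ball
and let $L$ be the union of $K$ and a second, disjoint ball. In the evolution of
$L$, the second ball slows down the side of $K$ that faces it. Hence
$\Phi_tK\not\subset\Phi_tL$ for small $t>0$. We do not decide which nonconvex
patches have converging boundaries.

\section{Auxiliary results involving the Newtonian potential}

We call a compactly supported function $g$ \emph{admissible} if it satisfies the
conditions \eqref{eq:norm}. For such a function we set
\[
w=g-\one_B,\qquad b(y)=\nabla N*g(y)-\frac yd,\qquad D=\int|y|^2w\dd y.
\]
Since $\int w=0$, with $w\leqslant0$ in $B$ and $w\geqslant0$ outside $B$, we have
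\begin{equation}\label{eq:D}
D=\int\big||y|^2-1\big|\,|w|\dd y.
\end{equation}

\begin{lemma}\label{lem:L1}
Every admissible $g$ satisfies $\|w\|_1\leqslant CD^{1/2}$.
\end{lemma}

\begin{proof}
For $\delta>0$, the part of $B$ where $|y|>1-\delta$ has volume at most
$\sigma\delta$. On the rest of $B$ we have $1-|y|^2\geqslant\delta$. Thus
$\|w\|_1=2\int_B|w|\leqslant2\sigma\delta+2D/\delta$, and we minimize over
$\delta$.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $1/2\leqslant r\leqslant R\leqslant R_0$, let
$\mathcal S=\{r\leqslant|y|\leqslant R\}$, and let $x\in\mathcal S$. There is
$C=C(d,R_0)$ such that, for $s>0$ and $|f|\leqslant\one_{\mathcal S}$,
\begin{equation}\label{eq:shell1}
\int\frac{|f(y)|}{|x-y|^{d-2}}\dd y\leqslant Cs(R-r)+s^{2-d}\|f\|_1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:shell2}
\int_{\mathcal S}\min\Big\{\frac1{|x-y|^{d-2}},\frac{R^2-r^2}{|x-y|^d}\Big\}\dd y
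\leqslant C(R-r)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $e=x/|x|$ and $\theta=y/|y|$. For $y\in\mathcal S$,
\[
|x-y|^2=(|x|-|y|)^2+|x||y|\,|e-\theta|^2\geqslant\tfrac14|e-\theta|^2 .
\]
Hence the region $|x-y|<s$ contributes to \eqref{eq:shell1} at most
\[
C(R-r)\int_{|e-\theta|<2s}|e-\theta|^{2-d}\dd\theta\leqslant Cs(R-r).
\]
Its complement contributes at most $s^{2-d}\|f\|_1$. In the same way, the integral
in \eqref{eq:shell2} is bounded by
$C(R-r)\int_0^\infty\min\{1,(R-r)a^{-2}\}\dd a\leqslant C(R-r)^{3/2}$.
\end{proof}

Next, we estimate the radial velocity at extreme points of the support. Define
\[
J(x)=\frac1{2\sigma|x|}\int\frac{w(y)}{|x-y|^{d-2}}\dd y,
\]
and note that $J=0$ when $d=2$.

\begin{lemma}\label{lem:radial}
Let $g$ be admissible and supported in $B_R$, where $1\leqslant R\leqslant R_0$.
\begin{enumerate}
\item If $|x|=R$, then
\[
b(x)\cdot\frac xR\leqslant0\qquad\text{and}\qquad
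b(x)\cdot\frac xR\leqslant-\frac{R-R^{1-d}}{2d}+J(x).
\]
\item Let $g=\one_\Omega$, where $\Omega$ is a convex body containing $B_r$ and
$1/2\leqslant r\leqslant1$. If $x\in\partial\Omega$ and $|x|=r$, then
\[
b(x)\cdot\frac xr\geqslant\frac{1-r^2}{4r}+J(x)-C(R-r)^{3/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on the identity
\begin{equation}\label{eq:kernel}
\frac{x}{|x|}\cdot\nabla N(x-y)=\frac1{2\sigma|x|}
\left(\frac1{|x-y|^{d-2}}+\frac{|x|^2-|y|^2}{|x-y|^d}\right).
\end{equation}

(1) The kernel \eqref{eq:kernel} is nonnegative for $y\in B_R$. Since
$g\leqslant\one_{B_R}$ and $\nabla N*\one_{B_R}(x)=x/d$, the first inequality
follows. Writing $g=\one_B+w$ and using $\nabla N*\one_B(x)=x/(dR^d)$, we obtain
\[
b(x)\cdot\frac xR=-\frac{R-R^{1-d}}d+J(x)
+\frac1{2\sigma R}\int\frac{R^2-|y|^2}{|x-y|^d}\,w(y)\dd y.
\]
The Poisson kernel of a ball has integral one, so that
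\[
\frac1\sigma\int_\Sph\frac{R^2-a^2}{|x-a\theta|^d}\dd\theta=R^{2-d}
\qquad\text{for }0<a<R.
\]
Because $w\leqslant\one_{B_R\setminus B}$, the last term above is at most
\[
\frac{R^{1-d}}2\int_1^Ra^{d-1}\dd a=\frac{R-R^{1-d}}{2d}.
\]

(2) Here $b(x)=\nabla N*\one_{\Omega\setminus B_r}(x)$ and
$\one_{\Omega\setminus B_r}=\one_{B\setminus B_r}+w$. By Newton's theorem, the
integral of $|x-y|^{2-d}$ over the sphere $|y|=a$, with $a\geqslant r$, equals
$\sigma a$. Therefore the first summand in \eqref{eq:kernel} contributes exactly
$(1-r^2)/(4r)+J(x)$.

The tangent hyperplane to $B_r$ at $x$ supports $\Omega$. Thus
$x\cdot y\leqslant r^2$ for $y\in\Omega$, which means that
$|y|^2-r^2\leqslant|x-y|^2$. We also have $|y|^2-r^2\leqslant R^2-r^2$. By
\eqref{eq:shell2}, the second summand in \eqref{eq:kernel} contributes at least
$-C(R-r)^{3/2}$.
\end{proof}

For $d\geqslant3$ we use the energy norm
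\[
\|f\|_{-1}=\Big(-\int f\,N*f\Big)^{1/2}
=\sup\Big\{\int f\psi:\ \psi\in C_c^\infty(\R^d),\ \|\nabla\psi\|_2\leqslant1\Big\}.
\]
The constant in the next lemma determines the exponent $\lambda$.

\begin{lemma}\label{lem:spectral}
Let $d\geqslant3$ and $0<\delta\leqslant1/2$. If $g$ is admissible and supported
in $B_{1+\delta}$, then
\[
\|w\|_{-1}\leqslant\Big(\frac1{\sqrt{d+2}}+C\delta^{1/2}
+C\frac{D^{1/d}}{\delta}\Big)D^{1/2},\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
Let $w_2$ be the restriction of $w$ to $B_{1-\delta}$ and let $w_1=w-w_2$. By
\eqref{eq:D}, $\|w_2\|_1\leqslant D/\delta$. Since $|w_2|\leqslant1$, the Sobolev
inequality gives
\begin{equation}\label{eq:w2}
\|w_2\|_{-1}\leqslant C\|w_2\|_{2d/(d+2)}
\leqslant C(D/\delta)^{\frac12+\frac1d}\leqslant C\delta^{-1}D^{\frac12+\frac1d}.
\end{equation}

We project $w_1$ onto the unit sphere. For $\theta\in\Sph$ let
\[
f_+(\theta)=\int_1^{1+\delta}|w(a\theta)|a^{d-1}\dd a,\qquad
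f_-(\theta)=\int_{1-\delta}^1|w(a\theta)|a^{d-1}\dd a,
\]
and put $f=f_+-f_-$. Every function $0\leqslant u\leqslant1$ on $(0,\infty)$
satisfies $(\int u\dd s)^2\leqslant2\int su\dd s$. We apply this on each side of
the sphere, with $s=|a-1|$, and use \eqref{eq:D}. This yields
\begin{equation}\label{eq:f}
\|f\|_{L^2(\Sph)}^2\leqslant\|f_+\|_{L^2(\Sph)}^2+\|f_-\|_{L^2(\Sph)}^2
\leqslant(1+C\delta)D.
\end{equation}
For $|a-1|\leqslant\delta$ and smooth $\psi$,
\[
|\psi(a\theta)-\psi(\theta)|^2\leqslant
\delta\int_{1-\delta}^{1+\delta}|\nabla\psi(s\theta)|^2\dd s.
\]
Multiplying the square root of this bound by $|w_1|$, integrating, and using the
Cauchy--Schwarz inequality on $\Sph$ together with \eqref{eq:f}, we find that
\begin{equation}\label{eq:w1}
\|w_1-f\dd\theta\|_{-1}\leqslant C\delta^{1/2}D^{1/2}.
\end{equation}

Let $f=\sum_{j\geqslant0}f_j$ be the expansion in spherical harmonics. On $\Sph$,
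the potential $-N*(f_j\dd\theta)$ equals $f_j/(2j+d-2)$. Consequently,
\begin{equation}\label{eq:harm}
\|f\dd\theta\|_{-1}^2=\sum_{j\geqslant0}\frac{\|f_j\|^2_{L^2(\Sph)}}{2j+d-2}
\leqslant\frac{\|f\|_{L^2(\Sph)}^2}{d+2}+\|f_0+f_1\|^2_{L^2(\Sph)}.
\end{equation}
The conditions $\int w=0$ and $\int yw=0$ imply
\begin{align*}
\Big|\int_\Sph f\dd\theta\Big|&\leqslant\|w_2\|_1\leqslant\frac D\delta,\\
\Big|\int_\Sph\theta f\dd\theta\Big|&\leqslant
\|w_2\|_1+\int\big||y|-1\big|\,|w_1|\dd y\leqslant\frac{2D}\delta.
\end{align*}
As $D\leqslant C$, it follows that
$\|f_0+f_1\|_{L^2(\Sph)}\leqslant CD/\delta\leqslant C\delta^{-1}D^{1/2+1/d}$.
The lemma now follows from \eqref{eq:w2}--\eqref{eq:harm} and the triangle
inequality.
\end{proof}

We shall repeatedly use the following elementary fact.

\begin{lemma}\label{lem:max}
Let $A$ be a compact metric space, and let $u$ and $\partial_\tau u$ be continuous
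on $[0,\infty)\times A$. Then $m(\tau)=\max_{a\in A}u(\tau,a)$ is locally
Lipschitz. If $m$ is differentiable at $\tau>0$ and $m(\tau)=u(\tau,a)$, then
$m'(\tau)=\partial_\tau u(\tau,a)$. The same holds for the minimum.
\end{lemma}

\begin{proof}
The functions $u(\cdot,a)$ are locally Lipschitz, uniformly in $a$. The
nonnegative function $m-u(\cdot,a)$ vanishes at $\tau$, and hence so does its
derivative.
\end{proof}

\section{Chord dilations and passage to the limit}

For a convex body $K$, a direction $e\in\Sph$ and $\varepsilon>0$, define
\begin{equation}\label{eq:T}
T_{e,\varepsilon}K=\Big\{x+\frac\varepsilon2(x-y):\ x,y\in K,\ x-y\in\R e\Big\}.
\end{equation}
This operation replaces each chord of $K$ parallel to $e$ by the chord with the
same midpoint which is $1+\varepsilon$ times longer. For $x\in K$, let
$v_{K,e}(x)$ be the vector from the midpoint of the chord through $x$ to the point
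$x$. We denote by $\langle\varphi\rangle_K$ the mean value of $\varphi$ over $K$.

\begin{lemma}\label{lem:T}
Write $T=T_{e,\varepsilon}$ and let $K,L$ be convex bodies.
\begin{enumerate}
\item $TK$ is a convex body and $TK+TL\subset T(K+L)$. If $K\subset L$, then
$TK\subset TL$.
\item $K\subset TK\subset K+\frac\varepsilon2(K-K)$ and $|TK|=(1+\varepsilon)|K|$.
\item For $\varphi\in C_c^\infty(\R^d)$,
\[
\big|\langle\varphi\rangle_{TK}-\langle\varphi\rangle_K
-\varepsilon\langle v_{K,e}\cdot\nabla\varphi\rangle_K\big|
\leqslant C(\varphi)\,\varepsilon^2(\diam K)^2.
\]
\item For $x$ in the interior of $K$,
\[
\frac1\sigma\int_\Sph v_{K,e}(x)\dd e=\nabla N*\one_K(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(x,y)$ in \eqref{eq:T} form a compact convex subset of $\R^{2d}$, and
$TK$ is its image under a linear map. This set of pairs increases with $K$. The
sum of a pair for $K$ and a pair for $L$ is a pair for $K+L$. This proves (1). The
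inclusions in (2) are immediate from \eqref{eq:T}.

On each line parallel to $e$, the map $x\mapsto x+\varepsilon v_{K,e}(x)$ is
affine with slope $1+\varepsilon$ and takes the chord of $K$ onto that of $TK$. By
Fubini's theorem, $|TK|=(1+\varepsilon)|K|$ and
\[
\langle\varphi\rangle_{TK}=\frac1{|K|}\int_K\varphi\big(x+\varepsilon v_{K,e}(x)\big)\dd x.
\]
Taylor's formula gives (3).

Finally, let $p(e)=\max\{a\geqslant0:\ x-ae\in K\}$. Then
$v_{K,e}(x)=\frac12(p(e)-p(-e))e$. In polar coordinates centered at $x$,
\[
\nabla N*\one_K(x)=\frac1\sigma\int_\Sph p(e)\,e\dd e
=\frac1\sigma\int_\Sph v_{K,e}(x)\dd e. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Fix a sequence $(e_j)_{j\geqslant1}$ which is uniformly distributed on $\Sph$. For
$n\geqslant1$ put
\[
K^n_0=K,\qquad K^n_j=T_{e_j,1/n}K^n_{j-1}.
\]
By Lemma \ref{lem:T}(2), these convex bodies contain $K$ and satisfy
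$\diam K^n_j\leqslant\exp(j/n)\diam K$. The Hausdorff distance between $K^n_j$ and
$K^n_{j-1}$ is at most $\exp(j/n)\diam K/n$. We apply the Blaschke selection
theorem and the Arzel\`a--Ascoli argument. Along a subsequence,
$K^n_{\lfloor ns\rfloor}$ converges, locally uniformly in $s\geqslant0$, to a
continuous family of convex bodies $K(s)$ with $|K(s)|=\exp(s)|K|$.

Fix $\varphi\in C_c^\infty(\R^d)$ and set
$\Psi(L,e)=\langle v_{L,e}\cdot\nabla\varphi\rangle_L$. At an interior point of
$L$, the vector $v_{L,e}$ depends continuously on $(L,e)$. By dominated
convergence, $\Psi$ is continuous. Summing the estimates of Lemma \ref{lem:T}(3),
we obtain
\[
\langle\varphi\rangle_{K^n_{\lfloor ns\rfloor}}-\langle\varphi\rangle_K
=\frac1n\sum_{j=1}^{\lfloor ns\rfloor}\Psi(K^n_{j-1},e_j)+O(1/n).
\]
All bodies in this sum lie in a compact family. We may therefore replace
$K^n_{j-1}$ by $K(j/n)$, with an error that tends to zero. By uniform
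distribution, the measures $\frac1n\sum_{j\leqslant ns}\delta_{(j/n,e_j)}$
converge weakly to $\dd s'\otimes\sigma^{-1}\dd e$ on $[0,s]\times\Sph$. Passing
to the limit and using Lemma \ref{lem:T}(4), we get
\[
\langle\varphi\rangle_{K(s)}-\langle\varphi\rangle_K
=\int_0^s\big\langle(\nabla N*\one_{K(s')})\cdot\nabla\varphi\big\rangle_{K(s')}\dd s'.
\]
With $s=\log(1+t)$, this says that $(1+t)^{-1}\one_{K(s)}$ is a weak solution with
initial datum $\one_K$. By the uniqueness in Proposition \ref{prop:wp},
\[
\Phi_tK=K(\log(1+t)).
\]
In particular, $\Phi_tK$ is convex. By Lemma \ref{lem:T}(1) and induction, the two
inclusions of the theorem hold at every step of the scheme. They persist in the
limit along a subsequence common to $K$, $L$ and $K+L$.
\end{proof}

\section{Asymptotic behavior of solutions}

From now on we assume \eqref{eq:norm} and use the self-similar variables
\[
\tau=\log(1+t),\qquad y=(1+t)^{-1/d}x,\qquad g(y,\tau)=(1+t)\rho(x,t).
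\]
Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:g}
g_\tau+\dv(gb)=0,\qquad b=\nabla N*g-\frac yd.
\end{equation}
The mass is conserved, and $0\leqslant g\leqslant1$ by Proposition \ref{prop:wp}.
The barycenter stays at the origin because $\nabla N$ is odd. Thus $g(\tau)$ is
admissible for every $\tau$, and $\|\rho(t)-\overline\rho(t)\|_1=\|w(\tau)\|_1$.
Let $R(\tau)\geqslant1$ be the smallest radius such that
$\supp g(\tau)\subset B_{R(\tau)}$.

\begin{lemma}\label{lem:virial}
If $d=2$, then $D'=-D$. If $d\geqslant3$, then
\begin{equation}\label{eq:vir1}
D'\leqslant-\frac2d D
\end{equation}
and
\begin{equation}\label{eq:vir2}
D'\leqslant-\frac2dD-(d-2)\Big(\frac{D}{dR^d}-\|w\|_{-1}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We test \eqref{eq:g} with $|y|^2$ and symmetrize the double integral. This gives
\[
D'=I(g)-\frac2d\int|y|^2g\dd y,\qquad\text{where}\quad
I(g)=\frac1\sigma\iint\frac{g(x)g(y)}{|x-y|^{d-2}}\dd x\dd y.
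\]
The right-hand side vanishes for the stationary solution $\one_B$. Hence
\[
D'=-\frac2dD+I(g)-I(\one_B).
\]
For $d=2$, the quantity $I(g)$ depends only on the mass, so $D'=-D$. For
$d\geqslant3$, the Riesz rearrangement inequality and the bathtub principle
\cite[Theorems 3.7 and 1.14]{LL} show that $\one_B$ maximizes $I$ among functions
$0\leqslant g\leqslant1$ of mass $|B|$. This proves \eqref{eq:vir1}.

To prove \eqref{eq:vir2}, let $P$ be the radial function obtained from $N*\one_B$
by subtracting its value on $\Sph$. Since $\int w=0$,
\[
I(g)-I(\one_B)=(d-2)\Big(\|w\|_{-1}^2-2\int wP\dd y\Big).
\]
We have $P'(a)=\min\{a,a^{1-d}\}/d\geqslant a/(dR^d)$ for $0<a\leqslant R$. The
functions $P$ and $|y|^2-1$ have the same sign, and $wP\geqslant0$. Therefore
$2\int wP\dd y\geqslant D/(dR^d)$.
\end{proof}

\begin{lemma}\label{lem:R}
The function $R$ is locally Lipschitz and nonincreasing. If $d=2$, then
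$(R^2-1)'\leqslant-\frac12(R^2-1)$ almost everywhere. If $d\geqslant3$, then for
every $s>0$ and almost every $\tau$,
\begin{equation}\label{eq:R}
R'\leqslant-\frac{R-R^{1-d}}{2d}+Cs(R-1)+Cs^{2-d}D^{1/2},
\end{equation}
where $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
The support of $g$ is carried by the flow of the continuous field $b$. By Lemma
\ref{lem:max}, $R'=b(x)\cdot x/R$ for some $x$ with $|x|=R$. Lemma
\ref{lem:radial}(1) shows that $R'\leqslant0$ and settles the case $d=2$. For
$d\geqslant3$, the positive part of $w$ is supported in
$\{1\leqslant|y|\leqslant R\}$. We bound $J(x)$ from above by applying
\eqref{eq:shell1} to this positive part, with $r=1$ and $R_0=R(0)$. Then we use
Lemma \ref{lem:L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:L1}, estimates \eqref{eq:rate} and \eqref{eq:supp} follow from
\begin{equation}\label{eq:goal}
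D(\tau)\leqslant Ce^{-2\lambda\tau}\qquad\text{and}\qquad
R(\tau)-1\leqslant Ce^{-\lambda\tau}.
\end{equation}
For $d=2$, these bounds are contained in Lemmas \ref{lem:virial} and \ref{lem:R}.
Let $d\geqslant3$.

\emph{Step 1: a preliminary rate.} Inequality \eqref{eq:vir1} gives
$D\leqslant Ce^{-2\tau/d}$. In \eqref{eq:R} we use $R-R^{1-d}\geqslant R-1$ and fix
$s$ with $Cs\leqslant1/(4d)$. We obtain
\[
(R-1)'\leqslant-\frac{R-1}{4d}+Ce^{-\tau/d},\qquad\text{and hence}\qquad
R-1\leqslant Ce^{-\tau/(4d)}.
\]

\emph{Step 2: the optimal rate for $D$.} Put $\delta=e^{-\tau/(2d^2)}$. Since
$1/(2d^2)<1/(4d)$, Step 1 shows that $R\leqslant1+\delta$ and $\delta\leqslant1/2$
for large $\tau$. It also shows that $D^{1/d}\leqslant C\delta^4$. By Lemma
\ref{lem:spectral},
\[
\|w\|_{-1}^2\leqslant\Big(\frac1{d+2}+C\delta^{1/2}\Big)D.
\]
We insert this in \eqref{eq:vir2} and observe that
\[
\frac2d+(d-2)\Big(\frac1d-\frac1{d+2}\Big)=\frac4{d+2}=2\lambda.
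\]
Thus $D'\leqslant(-2\lambda+C\delta^{1/2})D$ for large $\tau$. Since
$\delta^{1/2}$ is integrable in $\tau$, the first bound in \eqref{eq:goal}
follows.

\emph{Step 3: the optimal rate for $R$.} As $R\to1$, we have
$(R-R^{1-d})/(2d)=(\frac12+o(1))(R-1)$. With a small fixed $s$, inequality
\eqref{eq:R} and Step 2 give
\[
(R-1)'\leqslant-\tfrac9{20}(R-1)+Ce^{-\lambda\tau}
\]
for large $\tau$. Since $\lambda\leqslant2/5<9/20$, this proves the second bound
in \eqref{eq:goal}.

\emph{Step 4: optimality, for every $d\geqslant2$.} Let $E$ be the centered
ellipsoid with semiaxes $a_i=e^{z_i}$ along the coordinate axes, where
$\sum z_i=0$. By the classical formula for its potential (see \cite{DF}), the field
$\nabla N*\one_E$ inside $E$ has the components $m_iy_i$, where
\[
m_i=\frac12\int_0^\infty\frac{\dd s}{(a_i^2+s)\prod_j(a_j^2+s)^{1/2}},
\qquad m_i>0,\quad\sum_im_i=1.
\]
Hence $\one_{E(\tau)}$ solves \eqref{eq:g} if $z_i'=m_i-1/d$. This system of
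ordinary differential equations has a smooth bounded right-hand side and preserves
the condition $\sum z_i=0$. Expanding the integral at $z=0$, we find
\[
z_i'=-z_i\int_0^\infty(1+s)^{-2-d/2}\dd s+O(|z|^2)=-\lambda z_i+O(|z|^2).
\]
If $z(0)\neq0$, then $z$ never vanishes. By \eqref{eq:goal} and $\sum z_i=0$, we
have $|z|\leqslant Ce^{-\lambda\tau}$. Consequently
$(\log|z|)'\geqslant-\lambda-Ce^{-\lambda\tau}$, so that
$|z|\geqslant ce^{-\lambda\tau}$. For bounded $z$, both $\|\one_E-\one_B\|_1$ and
$\max_ia_i-1$ are comparable to $|z|$. This gives the lower bounds.
\end{proof}

\section{Asymptotic behavior of the boundary}

Let $K$ be as in Theorem \ref{thm:boundary}. Then $g(\tau)=\one_{\Omega_\tau}$,
where $\Omega_\tau=(1+t)^{-1/d}\Phi_tK$ is convex by Theorem \ref{thm:convex}.

\begin{lemma}\label{lem:haus}
For large $\tau$,
$B_{1-Ce^{-\lambda\tau}}\subset\Omega_\tau\subset B_{1+Ce^{-\lambda\tau}}$.
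\end{lemma}

\begin{proof}
The second inclusion is \eqref{eq:goal}. For convex bodies, convergence to $B$ in
$L^1$ implies convergence in the Hausdorff metric. Hence
$r(\tau)=\min_{y\in\partial\Omega_\tau}|y|$ tends to $1$. For large $\tau$ we have
$B_r\subset\Omega_\tau$ and $1/2\leqslant r\leqslant1$.

Put $\eta=1-r$. Note that $(1-r^2)/(4r)\geqslant\eta/2$ and
$R-r\leqslant\eta+Ce^{-\lambda\tau}$. By Lemmas \ref{lem:max} and
\ref{lem:radial}(2),
\[
\eta'\leqslant-\frac\eta2+|J(x)|+C\big(\eta+e^{-\lambda\tau}\big)^{3/2}
\]
for some $x$ with $|x|=r$.

If $d\geqslant3$, we estimate $|J(x)|$ by \eqref{eq:shell1}, with $f=w$ and a
small fixed $s$. Since $\eta\to0$, this gives
$\eta'\leqslant-\frac9{20}\eta+Ce^{-\lambda\tau}$ for large $\tau$, and the claim
follows.

If $d=2$, then $J=0$ and $\eta'\leqslant-\frac25\eta+Ce^{-3\tau/4}$ for large
$\tau$. Thus $\eta\leqslant Ce^{-2\tau/5}$. Inserting this bound in the last term,
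we get $\eta'\leqslant-\eta/2+Ce^{-3\tau/5}$, and therefore
$\eta\leqslant Ce^{-\tau/2}$.
\end{proof}

In the rest of this section, $\partial K$ is of class $C^{2,\gamma}$. Let
$Y_0:\Sph\to\partial K$ be the radial parametrization, which is a $C^{2,\gamma}$
embedding. Let $Y_\tau:\Sph\to\partial\Omega_\tau$ be its image under the flow of
$b$.

\begin{lemma}\label{lem:reg}
For every $\tau\geqslant0$, $Y_\tau$ is a $C^{2,\gamma}$ embedding, and
$Y\in C^1([0,\infty);C^2(\Sph;\R^d))$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{BGLV}, see also \cite{CMOV}. For a
$C^{1,\gamma}$ embedding $Z$ of $\Sph$, let $\Omega[Z]$ be the enclosed domain and
let $\mathcal V(Z)=(\nabla N*\one_{\Omega[Z]})\circ Z$. The map $\mathcal V$ is
locally Lipschitz from the open set of embeddings in $C^{1,\gamma}(\Sph;\R^d)$ to
$C^{1,\gamma}(\Sph;\R^d)$. Moreover, the solutions of the contour equation
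$Z'=\mathcal V(Z)$ exist in this set for all times. Since $Z=e^{\tau/d}Y_\tau$ is
such a solution, $Y_\tau$ solves $Y'=\mathcal V(Y)-Y/d$ in $C^{1,\gamma}$.

The additional derivative comes from an argument of Ebin and Marsden \cite{EM}. If
$Q$ is a rotation, then $Y_\tau\circ Q$ solves the same equation, and
$\|Y_0\circ Q-Y_0\|_{C^{1,\gamma}}\leqslant C|Q-I|$. By Lipschitz dependence on
the initial datum, for $\tau\leqslant T$ and $Q$ close to $I$ we have
\[
\|Y_\tau\circ Q-Y_\tau\|_{C^{1,\gamma}}+\|Y_\tau'\circ Q-Y'_\tau\|_{C^{1,\gamma}}
\leqslant C(T)|Q-I|.
\]
Infinitesimal rotations span every tangent space of $\Sph$. Hence $Y_\tau$ and
$Y_\tau'$ are bounded in $C^{2,\gamma}$ on $[0,T]$. They are continuous in $\tau$
with values in $C^{1,\gamma}$, and so, by interpolation, with values in $C^2$.
\end{proof}

Each unit tangent vector of $\Sph$ is mapped by $Y_\tau$ to a tangent vector of
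$\partial\Omega_\tau$. Let $\kappa\geqslant0$ be the normal curvature in that
direction. By Lemma \ref{lem:reg}, $\kappa$ and $\partial_\tau\kappa$ are
continuous functions of $\tau$ and of the unit tangent vector of $\Sph$. Let
$M(\tau)$ be the maximum of $\kappa$ at time $\tau$.

\begin{lemma}\label{lem:curv}
There are $\ell_0>0$ and $C>0$, depending only on $d$, with the following
property. Let $0<\ell\leqslant\ell_0$ and $\eta=\ell^{2d+4}$. At any time at which
$B_{1-\eta}\subset\Omega_\tau\subset B_{1+\eta}$, every normal curvature satisfies
\begin{equation}\label{eq:k1}
\partial_\tau\kappa\leqslant\frac{1-\kappa}2+C\ell(1+M)
\end{equation}
and
\begin{equation}\label{eq:k2}
\Big|\partial_\tau\kappa-\frac{1-\kappa}2\Big|\leqslant C\ell(1+M)^2.
\end{equation}
\end{lemma}

The point of \eqref{eq:k1} is that its error term is only linear in $M$. This is
where convexity is used.

\begin{proof}
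\emph{Step 1: local coordinates.} Write $\Omega=\Omega_\tau$. Let
$x\in\partial\Omega$ have the outer unit normal $\nu$. Then $|x|\leqslant1+\eta$
and, by convexity, $x\cdot\nu\geqslant1-\eta$. Hence
\begin{equation}\label{eq:normal}
|x-\nu|\leqslant\sqrt{5\eta}\leqslant3\ell^{d+2}.
\end{equation}
Rotate the axes so that $\nu=e_d$ and the direction under consideration is $e_1$.
The upper part of $\partial\Omega$ contains the graph
\[
\big\{x+(\zeta,h(\zeta)):\ \zeta\in\R^{d-1},\ |\zeta|<2\ell\big\}
\]
of a concave $C^{2,\gamma}$ function with $h(0)=0$, $\nabla h(0)=0$ and
$h_{11}(0)=-\kappa$. Subscripts of $h$ denote partial derivatives.

For small $\ell_0$, the points of this graph lie within $3\ell$ of $x$. Estimate
\eqref{eq:normal} holds at every boundary point. It follows that
$|\nabla h|\leqslant4\ell$, and that the graph contains all points of
$\partial\Omega$ at distance less than $2\ell$ from $x$. Moreover,
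$0\leqslant-D^2h\leqslant2M$. Therefore
\begin{equation}\label{eq:h}
|\nabla h(\zeta)|\leqslant\mu(|\zeta|),\qquad
|h(\zeta)|\leqslant|\zeta|\,\mu(|\zeta|),\qquad
\text{where }\ \mu(a)=\min\{4\ell,2Ma\}.
\end{equation}

Consider the curve $\Gamma(s)=x+(se_1,h(se_1))$, and let it move with the flow of
$b$. Then $\kappa=-\nu\cdot\Gamma_{ss}/|\Gamma_s|^2$ at $s=0$. At the given time,
$\Gamma_s(0)=e_1$ and $\Gamma_{ss}(0)=-\kappa e_d$. Since
$\nu\cdot\partial_\tau\nu=0$, we obtain
\[
\partial_\tau\kappa=-\partial_s^2(b_d\circ\Gamma)-2\kappa\,\partial_s(b_1\circ\Gamma).
\]
Here and below, derivatives in $s$ are evaluated at $s=0$.

Fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,1/2]$ and $0$
on $[1,\infty)$. Put $k(a)=\chi(a/\ell)/(\sigma a^d)$. Let $N_\ell$ be the radial
function supported in $B_\ell$ with $\nabla N_\ell(z)=k(|z|)z$. We split
\[
b=V+F-\frac yd,\qquad V=\nabla N_\ell*\one_\Omega,\qquad
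F=\nabla(N-N_\ell)*\one_\Omega.
\]
The field $F$ is smooth, and the term $-y/d$ contributes $\kappa/d$ to
$\partial_\tau\kappa$. Thus
\begin{equation}\label{eq:split}
\begin{aligned}
\partial_\tau\kappa={}&-\partial_s^2(V_d\circ\Gamma)-2\kappa\,\partial_s(V_1\circ\Gamma)\\
&-\partial_1^2F_d(x)+\kappa\Big(\frac1d+\partial_dF_d(x)-2\partial_1F_1(x)\Big).
\end{aligned}
\end{equation}

\emph{Step 2: a formula for the near field.} By the divergence theorem, for small
$s$,
\[
V(\Gamma(s))=-\int_{|\zeta|<\ell}N_\ell\big(\zeta,q(s,\zeta)\big)\,
\big(-\nabla h(se_1+\zeta),1\big)\dd\zeta,
\]
where $q(s,\zeta)=h(se_1)-h(se_1+\zeta)$. At a fixed time we have
$q_s=O(|\zeta|)$ and $q_{ss}=O(|\zeta|^\gamma)$. Hence we may differentiate the
last component twice, and the other components once, under the integral sign. At
$s=0$,
\[
q=|h(\zeta)|,\qquad q_s=-h_1(\zeta),\qquad q_{ss}=-\kappa-h_{11}(\zeta).
\]
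Write $\tilde k(\zeta)=k\big(\sqrt{|\zeta|^2+h(\zeta)^2}\,\big)$ and evaluate
$N_\ell$ and its derivatives at $(\zeta,|h(\zeta)|)$. We obtain
\begin{align}
-\partial_s^2(V_d\circ\Gamma)&=A-\kappa\int\tilde k\,|h|\dd\zeta,\qquad
A=\int\big(h_1^2\,\partial_d^2N_\ell-\tilde k\,|h|\,h_{11}\big)\dd\zeta,\label{eq:Vd}\\
\partial_s(V_1\circ\Gamma)&=\int\big(N_\ell\,h_{11}-h_1^2\,\partial_dN_\ell\big)\dd\zeta
=-\int\tilde k\,\zeta_1h_1\dd\zeta.\label{eq:V1}
\end{align}
The last equality is an integration by parts in $\zeta_1$. It produces no term at
the origin because $h_1=O(|\zeta|)$. So the first line on the right of
\eqref{eq:split} equals
\[
A-\kappa S,\qquad\text{where}\quad S=\int\tilde k\,\big(|h|-2\zeta_1h_1\big)\dd\zeta.
\]

\emph{Step 3: estimates of the near field.} We claim that
\begin{equation}\label{eq:near}
|A|\leqslant C\ell M,\qquad
\int\tilde k\,\big(|h|+|\zeta_1h_1|\big)\dd\zeta\leqslant C\ell M,\qquad
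S\geqslant-C\ell.
\end{equation}

On an annulus $a/2<|\zeta|<a\leqslant\ell$ we have
$|\partial_d^2N_\ell|\leqslant Ca^{-d}$ and, by \eqref{eq:h},
$\tilde k|h|\leqslant C\mu(a)a^{1-d}$. By concavity and the divergence theorem,
\[
\int_{|\zeta|<a}|h_{11}|\dd\zeta=-\int_{|\zeta|<a}h_{11}\dd\zeta
\leqslant C\mu(a)a^{d-2}.
\]
Hence this annulus contributes at most $C\mu(a)^2/a$ to $|A|$. Summing over
$a=2^{-j}\ell$, we get
\[
|A|\leqslant C\int_0^\infty\frac{\mu(a)^2}{a^2}\dd a\leqslant C\ell M.
\]
The second bound in \eqref{eq:near} holds because its integrand is at most
$CM|\zeta|^{2-d}$.

For the third bound, note that $h_1$ is nonincreasing in $\zeta_1$. Pairing the
points with opposite values of $\zeta_1$, we find
\[
-\int k(|\zeta|)\,\zeta_1h_1\dd\zeta\geqslant0.
\]
It remains to replace $k(|\zeta|)$ by $\tilde k$. We have
$|k'(a)|\leqslant Ca^{-d-1}$, $|h_1|\leqslant4\ell$ and $|h|\leqslant4\ell|\zeta|$.
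Therefore
\[
2\big|\tilde k(\zeta)-k(|\zeta|)\big|\,|\zeta_1h_1|
\leqslant C\frac{h^2}{|\zeta|^{d+2}}\,\ell|\zeta|
\leqslant C\ell^2\frac{|h|}{|\zeta|^d}.
\]
For $|\zeta|\leqslant\ell/4$ we have $\tilde k\geqslant c|\zeta|^{-d}$. If $\ell_0$
is small, the error is absorbed there by the positive term $\tilde k|h|$ in $S$.
The integral of the error over $\ell/4<|\zeta|<\ell$ is at most $C\ell^3$. This
proves \eqref{eq:near}.

\emph{Step 4: the far field.} Let $V^0$ and $F^0$ be the fields $V$ and $F$ of the
unit ball. The first and second derivatives of $F-F^0$ are bounded by
$C\ell^{-d-1}\|\one_\Omega-\one_B\|_1\leqslant C\ell$. The derivatives of $F^0$ of
order at most three are bounded by $C\ell^{-3}$ on $B_2$. By \eqref{eq:normal}, we
may thus replace the derivatives of $F$ at $x$ in \eqref{eq:split} by those of
$F^0$ at $e_d$, with errors $O(\ell)$.

We compute the latter derivatives. On $\Sph$ we have $V^0+F^0=y/d$. Formulas
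\eqref{eq:Vd}--\eqref{eq:near} apply to the ball, with $M=\kappa=1$. They show
that the expressions \eqref{eq:Vd} and \eqref{eq:V1} for $V^0$ are $O(\ell)$.
Differentiating along great circles through $e_d$, we obtain
\[
\partial_iF^0_i=\frac1d+O(\ell)\quad\text{for }i<d,\qquad
-\partial_1^2F_d^0+\partial_dF_d^0=\frac1d+O(\ell).
\]
Next, $\dv F^0=\phi*\one_B$, where $\phi=\Delta(N-N_\ell)$ is a radial probability
density supported in $B_\ell$ and bounded by $C\ell^{-d}$. Within distance $\ell$
of $e_d$, the region between $\Sph$ and its tangent hyperplane has volume
$O(\ell^{d+1})$. Hence $\dv F^0(e_d)=\frac12+O(\ell)$. It follows that
\[
\partial_dF^0_d=\frac1d-\frac12+O(\ell),\qquad-\partial_1^2F^0_d=\frac12+O(\ell).
\]
Substituting these values in \eqref{eq:split}, we arrive at
\[
\partial_\tau\kappa=\frac{1-\kappa}2+A-\kappa S+O\big(\ell(1+\kappa)\big).
\]
Since $0\leqslant\kappa\leqslant M$, the first and third bounds in \eqref{eq:near}
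give \eqref{eq:k1}. The first and second bounds give \eqref{eq:k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
The inclusions \eqref{eq:haus} are proved in Lemma \ref{lem:haus}, and the
regularity of the boundary in Lemma \ref{lem:reg}. By Lemma \ref{lem:haus}, for all
large $\tau$ we may apply Lemma \ref{lem:curv} with
\[
\ell=\ell(\tau)=Ce^{-\lambda\tau/(2d+4)}=Ce^{-\tau/(d+2)^2}.
\]
Once $\ell$ is small enough, Lemma \ref{lem:max} and inequality \eqref{eq:k1} give
\[
M'\leqslant\frac{1-M}2+\frac{1+M}4=\frac{3-M}4
\]
almost everywhere. As $M$ is continuous, it is bounded on $[0,\infty)$. Inequality
\eqref{eq:k2} now shows that, for large $\tau$,
\[
\Big|\partial_\tau(\kappa-1)+\frac12(\kappa-1)\Big|\leqslant Ce^{-\tau/(d+2)^2}
\]
uniformly on the unit tangent bundle of $\Sph$. Since $1/(d+2)^2<1/2$, integration
yields $|\kappa-1|\leqslant Ce^{-\tau/(d+2)^2}$. After enlarging $C$, this holds
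for all $\tau\geqslant0$. Principal curvatures are particular normal curvatures, so
\eqref{eq:curv} follows.
\end{proof}

\end{document}
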